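\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{table}{section}

\newcommand{\A}{\mathrm{A}} \newcommand{\E}{\mathrm{E}} \newcommand{\F}{\mathrm{F}} \newcommand{\G}{\mathrm{G}}
\newcommand{\bbF}{\mathbb{F}} \newcommand{\calF}{\mathcal{F}} \newcommand{\calS}{\mathcal{S}}
\newcommand{\bG}{\mathbf{G}} \newcommand{\bH}{\mathbf{H}} \newcommand{\bK}{\mathbf{K}} \newcommand{\bP}{\mathbf{P}}
\newcommand{\GL}{\mathrm{GL}} \newcommand{\GU}{\mathrm{GU}} \newcommand{\SL}{\mathrm{SL}} \newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}} \newcommand{\Sz}{\mathrm{Sz}} \newcommand{\PSL}{\mathrm{PSL}} \newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}} \newcommand{\POm}{\mathrm{P\Omega}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

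\begin{document}

\title{Universal sets of optimal order in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alon, Bukh and Sudakov asked whether every finite group $G$ has a subset of size $O_k(|G|^{1-1/k})$ that contains a translate of every $k$-element subset. We prove this for $k=3$, the first open case, and also for $k=4$ and $k=5$ when $G$ has no composition factor ${}^2\G_2(q)$.
\end{abstract}

\maketitle

\section{Introduction}

A subset $U$ of a finite group $G$ is called \emph{$k$-universal} if for each $k$-element subset $W$ of $G$ there is $g\in G$ with $gW\subseteq U$. For $2\leqslant k\leqslant|G|$, counting the $k$-element subsets of $U$ gives $|U|\geqslant\frac12|G|^{1-1/k}$. This paper concerns the following question of Alon, Bukh and Sudakov~\cite{ABS}.

\begin{problem}\label{Prb}
Given $k\geqslant2$, is there a constant $c(k)$ such that every finite group $G$ has a $k$-universal set of size at most $c(k)|G|^{1-1/k}$?
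\end{problem}

A $2$-universal set is a set $U$ with $U^{-1}U=G$, so the case $k=2$ is a form of Rohrbach's problem on bases of finite groups. It was settled by Finkelstein, Kleitman and Leighton~\cite{FKL} and independently by Kozma and Lev~\cite{KL}. Both proofs use the classification of finite simple groups, and it is pointed out in~\cite{ABS} that they do not seem to extend to $k\geqslant3$.

For general $k$, a random construction gives a $k$-universal set of size $O(|G|^{1-1/k}\log^{1/k}|G|)$ in every group~\cite[Theorem~1.2]{ABS}. The logarithm is removed in~\cite[Theorem~1.3]{ABS} for abelian groups and for symmetric groups. For connections between universal sets and sumsets we refer to~\cite{Shkredov}. As far as we know, Problem~\ref{Prb} has been open for every $k\geqslant3$. Our main result is the following.

\begin{theorem}\label{ThmMain}
There is an absolute constant $c$ such that the following hold for every finite group $G$.
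\begin{enumerate}[{\rm(a)}]
\item $G$ has a $3$-universal set of size at most $c|G|^{2/3}$.
\item If $k\in\{4,5\}$ and $G$ has no composition factor ${}^2\G_2(q)$, then $G$ has a $k$-universal set of size at most $c|G|^{1-1/k}$.
\end{enumerate}
\end{theorem}

\begin{remark}
We make three comments on Theorem~\ref{ThmMain}.
\begin{enumerate}[{\rm(I)}]
\item Part~(a) solves Problem~\ref{Prb} for $k=3$. We do not solve it for any larger $k$. Our argument does not cover the groups ${}^2\G_2(q)$ when $k\in\{4,5\}$, and we make no claim for $k\geqslant6$.
\item From~\cite{ABS} we take the notion of a universal tuple (attributed there to an idea in~\cite{KL}), the result for cyclic groups, and a reduction to subgroups of index at most $|G|^{1/k}$. That reduction alone is not enough, since for example $\PSU_3(q)$, $\Sz(q)$ and ${}^2\G_2(q)$ have no proper subgroup of such small index when $k=3$ and $q$ is large. We instead place $G$ in a larger group $\Gamma$ that is covered by boundedly many double cosets of a point stabilizer and $G$, and transfer intersection properties from the geometry of $\Gamma$ to $G$ (Lemma~\ref{LemOrbits}).
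\item The proof uses the classification of finite simple groups. The families that need individual treatment are listed in Table~\ref{Tab}. There $|S|$ has order of magnitude $q^D$, and $a$ is a vector of length $k$ with trailing zeros omitted, whose meaning is given in Section~\ref{SecNotation}. In Rows~1--3 we assume $n\leqslant41$, and $w$ is the Witt index.
\end{enumerate}
\end{remark}

\begin{table}[htbp]
\caption{Simple groups $S$ admitting $(D;a)$}\label{Tab}
\begin{tabular}{|l|l|l|l|l|l|}
\hline
Row & $S$ & $D$ & $a$ & Conditions & Lemma\\
\hline
1 & $\PSU_n(q)$ & $n^2-1$ & $(n-1,n-2)$ & $n\geqslant4$ even & \ref{LemClassical}\\
2 & $\PSU_n(q)$ & $n^2-1$ & $(n,n-3)$ & $n\geqslant5$ odd, $(n,k)\neq(5,5)$ & \ref{LemClassical}\\
3 & $\POm_n^\varepsilon(q)$ & $n(n-1)/2$ & $(n-1-w,w-1)$ & $n\geqslant7$ & \ref{LemClassical}\\
\hline
4 & $\G_2(q)$ & $14$ & $(3,2)$ & $k\leqslant4$ & \ref{LemExceptional}\\
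5 & ${}^3\mathrm{D}_4(q)$ & $28$ & $(5,4)$ & & \ref{LemExceptional}\\
6 & ${}^2\F_4(q)$ & $26$ & $(6,4)$ & $k\leqslant4$ & \ref{LemExceptional}\\
7 & $\F_4(q)$ & $52$ & $(8,7)$ & & \ref{LemExceptional}\\
8 & $\E_6(q)$ & $78$ & $(11,10)$ & & \ref{LemExceptional}\\
9 & ${}^2\E_6(q)$ & $78$ & $(15,14)$ & & \ref{LemExceptional}\\
10 & $\E_7(q)$ & $133$ & $(21,21)$ & & \ref{LemExceptional}\\
11 & $\E_8(q)$ & $248$ & $(46,46)$ & & \ref{LemExceptional}\\
\hline
12 & $\PSU_3(q)$ & $8$ & $(2,2,1)$ & $k=3$ & \ref{LemU3}\\
 & & & $(2,1,1,1)$ & $k=4$ & \\
 & & & $(1,1,1,1,1)$ & $k=5$ & \\
13 & $\PSU_5(q)$ & $24$ & $(4,4,3,2)$ & $k=5$ & \ref{LemU5}\\
14 & $\G_2(q)$ & $14$ & $(2,2,2,2,2)$ & $k=5$ & \ref{LemG2}\\
15 & ${}^2\G_2(q)$ & $7$ & $(2,2,2)$ & $k=3$ & \ref{LemRee}\\
16 & ${}^2\F_4(q)$ & $26$ & $(5,5,4,1)$ & $k=5$ & \ref{Lem2F4}\\
\hline
\end{tabular}
\end{table}

\section{Preliminaries}

From now on we fix $k\in\{3,4,5\}$. Groups act on the right, and they are finite unless written in boldface.

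A tuple $(U_1,\dots,U_k)$ of subsets of $G$ is \emph{universal} if for all $w_1,\dots,w_k\in G$ there is $g\in G$ with $gw_i\in U_i$ for every $i$. In this case $U_1\cup\dots\cup U_k$ is $k$-universal. For a vector $s=(s_1,\dots,s_k)$ of real numbers $s_i\geqslant1$, we say that $G$ \emph{$C$-realizes} $s$ if it has a universal tuple with
\[
|U_i|\leqslant C|G|/s_i\quad\text{for all }i.
\]
This property is unaffected by permuting the entries of $s$. Such vectors are multiplied entrywise, and the \emph{weight} of $s$ is $s_1\cdots s_k$.

The first lemma is our main tool.

\begin{lemma}\label{LemOrbits}
Let $\Gamma$ act transitively on $\Omega$, let $G\leqslant\Gamma$, and let $\Delta\subseteq\Omega$ be a union of $r$ orbits of $G$. Let $X_1,\dots,X_k$ be subsets of $\Omega$ with $|X_i|\leqslant C_1|Ω|/s_i$ such that
\begin{equation}\label{EqnMeet}
\Delta\cap X_1\gamma_1\cap\dots\cap X_k\gamma_k\neq\emptyset\quad\text{for all }\gamma_1,\dots,\gamma_k\in\Gamma.
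\end{equation}
If $G_\omega$ $C_2$-realizes $s'$ for every $\omega\in\Delta$, then $G$ $rC_1C_2$-realizes $ss'$.
\end{lemma}

\begin{proof}
Let $O$ range over the $G$-orbits in $\Delta$. As $\Gamma$ is transitive, the average of $|X_i\gamma\cap O|/|O|$ over $\gamma\in\Gamma$ is $|X_i|/|\Omega|$. Replacing each $X_i$ by a suitable translate, which preserves~\eqref{EqnMeet}, we may therefore assume
\[
\sum_O\frac{|X_i\cap O|}{|O|}\leqslant\frac{rC_1}{s_i}.
\]
For each $O$ choose $\omega_O\in O$, and write $H_O$ for its stabilizer in $G$. Take a universal tuple $(V_{O,1},\dots,V_{O,k})$ of $H_O$ with $|V_{O,i}|\leqslant C_2|H_O|/s_i'$. For $x\in O$ choose $t_x\in G$ with $\omega_Ot_x=x$. Put
\[
U_i=\bigcup_O\ \bigcup_{x\in X_i\cap O}V_{O,i}\,t_x.
\]
Since $|H_O|=|G|/|O|$, we have $|U_i|\leqslant rC_1C_2|G|/(s_is_i')$.

Let $w_1,\dots,w_k\in G$. By~\eqref{EqnMeet} there is a point $y$, lying in some $O$, such that $yw_i\in X_i$ for all $i$. Then $t_yw_i=h_it_{yw_i}$ with $h_i\in H_O$. Choose $h\in H_O$ with $hh_i\in V_{O,i}$ for all $i$. Then $(ht_y)w_i\in U_i$ for all $i$, and so $(U_1,\dots,U_k)$ is universal.
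\end{proof}

We call $G$ \emph{$C$-flexible} if it $C$-realizes every vector of weight $|G|$. A class of groups is \emph{flexible} if its members are $C$-flexible for a common $C$. For instance, a class of groups of bounded order is flexible. Increasing or decreasing entries gives the following, for $b\geqslant1$:
\begin{equation}\label{EqnSlack}
\text{a $C$-flexible group $G$ $bC$-realizes every vector of weight at most $b|G|$.}
\end{equation}

Part~(b) of the next lemma is essentially~\cite[Lemma~2.2]{ABS}.

\begin{lemma}\label{LemBasic}
Let $H\leqslant G$ have index $m$, let $N$ be normal in $G$, and let $b\geqslant1$.
\begin{enumerate}[{\rm(a)}]
\item If $H$ $C$-realizes $s$, then $G$ $C$-realizes each vector obtained by multiplying one entry of $s$ by $m$.
\item If $H$ is $C$-flexible and $m\leqslant b|G|^{1/k}$, then $G$ is $bC$-flexible.
\item If $G/N$ $C_1$-realizes $s$ and $N$ $C_2$-realizes $s'$, then $G$ $C_1C_2$-realizes $ss'$.
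\item If $G$ $C$-realizes $s$, then $G/N$ $C|N|$-realizes $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(a), apply Lemma~\ref{LemOrbits} with $\Gamma=G$ acting on the set $\Omega=\Delta$ of right cosets of $H$. Take one $X_i$ to be a single point and the others to be $\Omega$.

For~(b), let $s$ have weight $|G|$. Its largest entry $s_j$ is at least $m/b$. Replacing $s_j$ by $\max\{1,s_j/m\}$ gives a vector of weight at most $b|H|$, and we apply~\eqref{EqnSlack} and~(a).

For~(c), apply Lemma~\ref{LemOrbits} with $\Gamma=G$, with $\Omega=\Delta=G/N$, and with $(X_1,\dots,X_k)$ a universal tuple of $G/N$.

For~(d), take the image of a universal tuple in $G/N$.
\end{proof}

Taking $H=1$ in~(a), we see that any group $S$ $1$-realizes a vector with one entry $|S|$ and all other entries $1$. This is why only boundedly many composition factors affect the constants below.

Call a class $\calS$ \emph{balanced} if there are $C\geqslant1$ and $0<\eta\leqslant1/k$ such that each $S\in\calS$ $C$-realizes every vector of weight $|S|$ whose entries are all at least $|S|^{1/k-\eta}$. A flexible class is balanced, and so is a finite union of balanced classes.

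\begin{lemma}\label{LemSeries}
Let $\calS$ be a class of simple groups, and let $\mathcal{G}$ be the class of groups all of whose composition factors lie in $\calS$.
\begin{enumerate}[{\rm(a)}]
\item If $\calS$ is flexible, then so is $\mathcal{G}$.
\item If $\calS$ is balanced, then there is $C'$ such that every $G\in\mathcal{G}$ $C'$-realizes $(|G|^{1/k},\dots,|G|^{1/k})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G\in\mathcal{G}$ have composition factors $S_1,\dots,S_m$, numbered so that the numbers $\ell_j=\log|S_j|$ are nonincreasing. By Lemma~\ref{LemBasic}(c), it is enough to write the required vector as a product of vectors realized by the $S_j$, with the product of the constants bounded.

For~(a), let $s$ have weight $|G|$. Partition $[0,\log|G|]$ into intervals $I_1,\dots,I_k$ of lengths $\log s_1,\dots,\log s_k$, and also into intervals $J_1,\dots,J_m$ of lengths $\ell_1,\dots,\ell_m$. Assign to $S_j$ the vector whose $i$th entry is the exponential of the length of $I_i\cap J_j$. All but at most $k-1$ of these vectors have just one entry different from $1$, and so are $1$-realized. This proves~(a).

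For~(b), let $C$ and $\eta$ be the constants of $\calS$, and let $M=\lceil1/\eta\rceil$. If $m\leqslant M$, assign to each $S_j$ the vector with all entries $|S_j|^{1/k}$. Suppose $m>M$. Place $\ell_{M+1},\dots,\ell_m$ one at a time into $k$ boxes, always choosing a box with least current sum. The factor $S_j$ $1$-realizes the vector with entry $|S_j|$ in the position of its box and $1$ elsewhere. Let $b_1,\dots,b_k$ be the final sums and $b$ their mean, so that $|b_i-b|\leqslant\ell_M$. For $j\leqslant M$, assign to $S_j$ the vector whose $i$th entry has logarithm
\[
\frac{\ell_j}{k}+\frac{b-b_i}{M}\geqslant\Bigl(\frac1k-\eta\Bigr)\ell_j.
\]
This vector has weight $|S_j|$, so it is $C$-realized. The logarithms of the $i$th entries of all the assigned vectors add up to $(\ell_1+\dots+\ell_M)/k+b=(\log|G|)/k$. Hence $C'=C^M$ suffices.
\end{proof}

\section{Notation}\label{SecNotation}

Let $q$ be a power of a prime $p$. For the Suzuki and Ree groups, $q$ is an odd power of $2$ or $3$. When a family of groups is indexed by $q$, we write $x\ll y$ or $y\gg x$ if $x\leqslant Cy$ with $C$ independent of $q$, and $x\asymp y$ if $x\ll y\ll x$. Trailing zeros of vectors are omitted.

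Let $a=(a_1,\dots,a_k)$ have nonnegative entries, and put $|a|=a_1+\dots+a_k$. We say that a family of groups \emph{admits $(D;a)$} if there is $C$ such that its members $C$-realize $(q^{t_1},\dots,q^{t_k})$ whenever
\[
t_i\geqslant a_i\ \text{ for all }i\quad\text{and}\quad t_1+\dots+t_k\leqslant D.
\]
The entries of $a$ may be permuted freely. By~\eqref{EqnSlack}, a flexible family of groups of order $\gg q^D$ admits $(D;a)$ for every $a$. By Lemma~\ref{LemBasic}(d), the property is inherited by quotients by central subgroups of bounded order, so we may work with $\SU_n(q)$ and $\Omega_n^\varepsilon(q)$ in place of the simple groups.

We restate Lemma~\ref{LemOrbits} in this language.

\begin{lemma}\label{LemTransfer}
Let $G$, $\Gamma$, $\Omega$, $\Delta$ and $X_1,\dots,X_k$ be as in Lemma~\ref{LemOrbits}, with $|G|\asymp q^D$, $r\ll1$ and $|X_i|\ll q^{-a_i}|\Omega|$.
\begin{enumerate}[{\rm(a)}]
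\item If the groups $G_\omega$ with $\omega\in\Delta$ admit $(D-|a|;a')$, then $G$ admits $(D;a+a')$.
\item If $|\Delta|\ll q^{|a|}$ and the groups $G_\omega$ with $\omega\in\Delta$ form a flexible class, then $G$ admits $(D;a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(a), take $s_i=q^{a_i}$ and $s_i'=q^{t_i-a_i}$ in Lemma~\ref{LemOrbits}. Part~(b) follows with $a'=0$, since $|G_\omega|\geqslant|G|/|\Delta|\gg q^{D-|a|}$.
\end{proof}

\begin{lemma}\label{LemBalanced}
Suppose that a family of groups $S$ with $|S|\asymp q^D$ admits $(D;a)$, where $a_1\geqslant\dots\geqslant a_k$, $a_1\leqslant D/k$ and $a_2<D/k$. Then the family is balanced.
\end{lemma}

\begin{proof}
Put $\eta=1/k-a_2/D$. Let $s$ have weight $|S|$ and entries $s_1\geqslant\dots\geqslant s_k\geqslant|S|^{1/k-\eta}$. Write $s_i=|S|^{t_i/D}$, so that $s_i\asymp q^{t_i}$ and $t_1+\dots+t_k=D$. Then $t_1\geqslant D/k\geqslant a_1$, and $t_i\geqslant a_2\geqslant a_i$ for $i\geqslant2$.
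\end{proof}

Our most frequent source of sets $X_i$ is a projective space, as in the construction for cyclic groups in~\cite{ABS}. Let $\Gamma=\GL_{N+1}(Q)$ act on the set $\Omega=\Delta$ of points of the $N$-dimensional projective space over $\bbF_Q$. If $X_1,\dots,X_k$ are subspaces whose codimensions $c_i$ sum to $N$, then~\eqref{EqnMeet} holds and $|X_i|\leqslant Q^{-c_i}|\Omega|$. We call these the \emph{subspaces of codimensions $(c_1,\dots,c_k)$}.

\section{Flexible simple groups}

We begin with an application of Dirichlet's box principle.

\begin{lemma}\label{LemVectors}
Let $V=\bbF_p^N$, and let $G\leqslant\GL(V)$ have order at least $|V|-1$ and at most two orbits on $V\setminus\{0\}$. If the stabilizer of each nonzero vector is $C$-flexible, then $G$ is $12C$-flexible.
\end{lemma}

\begin{proof}
Write a given vector of weight $|G|$ as $ss'$, where $s$ has weight $|V|-1$. The weight of $s'$ is at most $|G_v|$ for each $v\neq0$. By Lemma~\ref{LemOrbits}, with $\Gamma=\GL(V)$ and $\Omega=\Delta=V\setminus\{0\}$, it suffices to find sets $X_i$ satisfying~\eqref{EqnMeet} with $|X_i|\leqslant6|\Omega|/s_i$.

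Fix $i$. Choose $e\in\{0,\dots,N-1\}$ with $p^e\leqslant s_i<p^{e+1}$, and let $m=\lfloor s_i/p^e\rfloor$. Then $s_i/2\leqslant p^em\leqslant s_i$. Divide $\{0,\dots,p-1\}$ into $m$ intervals of at most $\lceil p/m\rceil$ elements each. For $v\in V$, let $f_i(v)$ record the first $e$ coordinates of $v$ and the interval containing the next coordinate. Thus $f_i$ takes at most $s_i$ values. The set $Y_i=\{v-v':f_i(v)=f_i(v')\}$ satisfies
\[
|Y_i|\leqslant p^{N-e-1}(2\lceil p/m\rceil-1)\leqslant\frac{3|V|}{p^em}\leqslant\frac{6|V|}{s_i}.
\]
Hence $X_i=Y_i\setminus\{0\}$ has size at most $6|\Omega|/s_i$.

Given $\gamma_1,\dots,\gamma_k\in\Gamma$, the map $v\mapsto(f_1(v\gamma_1^{-1}),\dots,f_k(v\gamma_k^{-1}))$ takes fewer than $|V|$ values. So two distinct vectors have the same image, and their difference lies in every $X_i\gamma_i$.
\end{proof}

Let $\calF$ be the class of groups each of whose composition factors is one of the following:
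\begin{itemize}
\item a cyclic, alternating or sporadic group, or the Tits group;
\item a group $\PSL_n(q)$, $\PSp_n(q)$ or $\Sz(q)$;
\item a classical group whose natural module has dimension at least $42$.
\end{itemize}

\begin{lemma}\label{LemF}
The class $\calF$ is flexible.
\end{lemma}

\begin{proof}
By Lemma~\ref{LemSeries}(a) we need only consider the simple groups in the list. Cyclic groups are $8$-flexible by~\cite[Theorem~2.1]{ABS}, and hence solvable groups form a flexible class. The sporadic groups and the Tits group have bounded order. For $n\geqslant9$ we have $n^5\leqslant|\A_n|$, so Lemma~\ref{LemBasic}(b) with $b=1$ reduces $\A_n$ to $\A_8$ with no change in the constant.

Let $S$ be classical of dimension $n\geqslant42$. Take a maximal flag of totally singular subspaces (of arbitrary subspaces in the linear case), and stabilize its members one after another. This gives a chain from $S$ to a solvable subgroup. Each step has index at most $q^{2n}$, and each term has order at least $|S|_p\geqslant q^{n(n-2)/4}\geqslant q^{10n}$. So Lemma~\ref{LemBasic}(b) applies to every step with $b=1$.

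For $n\leqslant41$ we treat $\PSL_n(q)$ and $\PSp_n(q)$ by induction on $n$. The groups $\SL_n(q)$ and $\Sp_n(q)$ are transitive on nonzero vectors. A vector stabilizer is an extension of a $p$-group by $\SL_{n-1}(q)$ or $\Sp_{n-2}(q)$, respectively. These stabilizers form a flexible class by induction and Lemma~\ref{LemSeries}(a). Now apply Lemma~\ref{LemVectors} and Lemma~\ref{LemBasic}(d).

Finally, $\Sz(q)$ has two orbits on $\bbF_q^4\setminus\{0\}$, of lengths $(q^2+1)(q-1)$ and $q(q^2+1)(q-1)$; see~\cite{Liebeck}. The stabilizers are $2$-groups, so Lemma~\ref{LemVectors} applies again.
\end{proof}

\section{Rows 1--11 of Table~\ref{Tab}}

In this section we use Lemma~\ref{LemTransfer}(b) with $\Gamma=G$ acting on the set $\Omega=\Delta$ of cosets of a parabolic subgroup, and with $X_i=\Omega$ for $i\geqslant3$.

\begin{lemma}\label{LemClassical}
Let $G$ be $\SU_n(q)$ with $4\leqslant n\leqslant41$, or $\Omega_n^\varepsilon(q)$ with $7\leqslant n\leqslant41$. Then the stabilizers in $G$ of singular points form a flexible class, and $G$ admits $(D;a)$ as in Rows~\emph{1--3} of Table~\ref{Tab}.
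\end{lemma}

\begin{proof}
Define
\[
(Q,D(m),d(m))=
\begin{cases}
(q^2,\ m^2-1,\ 2m-3)&\text{in the unitary case},\\
(q,\ m(m-1)/2,\ m-2)&\text{in the orthogonal case}.
\end{cases}
\]
Then $|G|\asymp q^{D(n)}$, and the set $\Omega$ of singular points has size $\asymp q^{d(n)}$.

Take a maximal flag $V_1<\dots<V_w$ of totally singular subspaces, and let $G_j$ be the stabilizer of $V_1,\dots,V_j$. The group $G_w$ is solvable. For $1\leqslant j<w$ and $m=n-2j$ we have $|G_j:G_{j+1}|\ll q^{d(m)}$. Since $D(m+2)-d(m+2)\geqslant D(m)$, induction on $j$ gives $|G_j|\gg q^{D(m+2)-d(m+2)}$. The exponent here is $m^2+2m+2$ in the unitary case and $(m^2+m+2)/2$ in the orthogonal case. It exceeds $5d(m)$, because $m^2-8m+17>0$ and $m^2-9m+22>0$. Thus $|G_j:G_{j+1}|\ll|G_j|^{1/k}$. As $w$ is bounded, Lemma~\ref{LemBasic}(b) shows that the groups $G_1$ form a flexible class.

Let $X_1$ be the set of points of $V_w$, so that $|X_1|\asymp Q^{w-1}$. Let $X_2$ be the set of singular points in a subspace of codimension $w-1$. By averaging, this subspace can be chosen so that $|X_2|\leqslant Q^{1-w}|\Omega|$. A totally singular $w$-space meets every subspace of codimension $w-1$ nontrivially, so~\eqref{EqnMeet} holds. Lemma~\ref{LemTransfer}(b) now applies with $q^{a_2}=Q^{w-1}$ and $a_1=d(n)-a_2$, which are the values in the table.
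\end{proof}

\begin{lemma}\label{LemExceptional}
The groups in Rows~\emph{4--11} of Table~\ref{Tab} admit $(D;a)$.
\end{lemma}

\begin{proof}
Let $G$ be one of these groups, with Borel subgroup $B$ and Weyl group $W$. Choose a parabolic subgroup $P=BW_JB$ as follows, where $|G:P|\asymp q^d$.
\[
\begin{array}{l|llllllll}
\text{Row}&4&5&6&7&8&9&10&11\\
\hline
\text{Levi type}&A_1&A_1(q^3)&{}^2B_2&C_3&A_5&A_2(q^2)A_1(q)&A_6&A_7\\
d&5&9&10&15&21&29&42&92
\end{array}
\]
In each case $P\in\calF$ and $d=|a|$.

For a simple reflection $x$, let $P_x=B\cup BxB$ and write $|P_x:B|=1+q^{e(x)}$. Extend $e$ to $W$ by summing over reduced words. If $w_0$ and $w_J$ are the longest elements of $W$ and $W_J$, then $d=e(w_0)-e(w_J)$.

Let $u$ be of minimal length in $uW_J$. Then $w_0=uw_Jv$ for some $v$, with the lengths adding. Let $A$ and $A'$ be the products of the groups $P_x$ along reduced words for $u$ and $v$. Every element of $W$ is represented by a reduced subword of any reduced word for $w_0$. Hence the Bruhat decomposition gives
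\[
G=APA'.
\]
Put $X_1=\{Py^{-1}:y\in A\}$ and $X_2=\{Pz:z\in A'\}$. Given $g_1,g_2\in G$, choose $y\in A$ and $z\in A'$ with $g_1g_2^{-1}\in yPz$. Then $Py^{-1}g_1=Pzg_2$, so~\eqref{EqnMeet} holds. The set $A$ is a union of $\ll q^{e(u)}$ left cosets of $B$, and $A'$ is a union of $\ll q^{e(v)}$ right cosets. Therefore $|X_1|\ll q^{e(u)}$ and $|X_2|\ll q^{d-e(u)}$. By Lemma~\ref{LemTransfer}(b), $G$ admits $(D;(d-e(u),e(u)))$.

It remains to choose $u$. Deleting initial letters from a reduced word for the longest minimal coset representative again gives minimal coset representatives. For untwisted groups $e(x)=1$, so $e(u)$ takes every integer value from $0$ to $d$. In Row~9 we have $e(x)\leqslant2$, so $e(u)$ takes one of the values $14$ and $15$. In Rows~5 and~6 the group $W$ is dihedral, and $e(u)$ takes the values $1+3=4$ and $1+2+1=4$, respectively.
\end{proof}

\section{Rows 12--16 of Table~\ref{Tab}}

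In the remaining cases $\Gamma$ is larger than $G$, and $G$ may have several orbits on $\Delta$.

\begin{lemma}\label{LemU3}
The groups $G=\SU_3(q)$ admit $(8;a)$ for every vector $a$ of nonnegative integers with $|a|=5$. They also admit $(8;(2,2))$.
\end{lemma}

\begin{proof}
Regard the natural module as $\bbF_q^6$, so that $G<\GL_6(q)$. The group $G$ is transitive on the nonzero vectors of any given norm, and scalars in $\bbF_q$ multiply norms by squares. So $G$ has at most three orbits on the points of the $5$-dimensional projective space over $\bbF_q$. Each stabilizer is solvable or is a cyclic extension of $\SU_2(q)$, and so lies in $\calF$. Apply Lemma~\ref{LemTransfer}(b) to the subspaces of codimensions $a$.

For the second assertion, use the subspaces of codimensions $(1,1)$ in the projective plane over $\bbF_{q^2}$. Here $G$ has two orbits on points, with stabilizers a Borel subgroup and $\GU_2(q)$.
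\end{proof}

\begin{lemma}\label{LemU5}
For $k=5$, the groups $G=\SU_5(q)$ admit $(24;(4,4,3,2))$.
\end{lemma}

\begin{proof}
Use the subspaces of codimensions $(2,2)$ in the $4$-dimensional projective space over $\bbF_{q^2}$, on whose points $G$ has two orbits. By Lemma~\ref{LemTransfer}(a), it suffices to show that both stabilizers admit $(16;(0,0,3,2))$.

The stabilizers of singular points have order $\asymp q^{17}$ and form a flexible class by Lemma~\ref{LemClassical}. The other stabilizer is $\GU_4(q)$, of order $\asymp q^{16}$. It acts transitively on its own singular points, with stabilizer in $\calF$. Hence the sets $X_1$ and $X_2$ from the proof of Lemma~\ref{LemClassical}, taken with $n=4$, show that it admits $(16;(3,2))$.
\end{proof}

\begin{lemma}\label{LemG2}
For $k=5$, the groups $G=\G_2(q)$ admit $(14;(2,2,2,2,2))$.
\end{lemma}

\begin{proof}
If $q$ is even, then $G$ is transitive on $\bbF_q^6\setminus\{0\}$ with stabilizer $[q^5]{:}\SL_2(q)$; see~\cite{Liebeck}. So these groups form a flexible class by Lemma~\ref{LemVectors}.

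If $q$ is odd, then $G<\Omega_7(q)$ has three orbits on the points of the $6$-dimensional projective space over $\bbF_q$. The stabilizers are a parabolic subgroup, $\SL_3(q).2$ and $\SU_3(q).2$; see~\cite{LPS}. The first two lie in $\calF$ and have order $\gg q^8$. The third admits $(8;(2,2))$ by Lemmas~\ref{LemU3} and~\ref{LemBasic}(a). Thus all three admit $(8;(0,0,0,2,2))$, and we apply Lemma~\ref{LemTransfer}(a) to the subspaces of codimensions $(2,2,2)$.
\end{proof}

For the Ree groups we count orbits by a standard use of the Lang--Steinberg theorem. Let $\bG$ be the simple algebraic group of type $G_2$ with $p=3$, or of type $F_4$ with $p=2$. Let $\phi$ be the $p$-power Frobenius map, and let $\sigma_0$ be the special isogeny with $\sigma_0^2=\phi$. For $q=p^{2f+1}$ put $\sigma=\sigma_0\phi^f$. Then $\sigma^2$ is the $q$-power Frobenius map, and the fixed subgroup $\bG^\sigma$ is ${}^2\G_2(q)$ or ${}^2\F_4(q)$.

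\begin{lemma}\label{LemLang}
Let $\bH$ be a $\phi$-stable closed subgroup of $\bG$ such that there are finitely many $(\bH,\sigma_0(\bH))$-double cosets. Then the number of orbits of $\bG^\sigma$ on the $\sigma^2$-stable right cosets of $\bH$ is bounded independently of $q$.
\end{lemma}

\begin{proof}
Put $\bH'=\sigma_0(\bH)=\sigma(\bH)$, so that $\sigma(\bH')=\bH$. The group $\bG$ has finitely many orbits on $Y=(\bH\backslash\bG)\times(\bH'\backslash\bG)$, and this action does not depend on $q$. Define
\[
\tau\colon Y\to Y,\quad(\bH x,\bH'y)\mapsto(\bH\sigma(y),\bH'\sigma(x)).
\]
Then $\tau(zg)=\tau(z)\sigma(g)$ for $z\in Y$ and $g\in\bG$. The first projection is a $\bG^\sigma$-equivariant bijection from the fixed points of $\tau$ to the $\sigma^2$-stable cosets of $\bH$. By~\cite[Theorem~21.11]{MT}, the number of $\bG^\sigma$-orbits on the $\tau$-fixed points in a $\tau$-stable $\bG$-orbit is at most the number of connected components of a point stabilizer in that orbit. Summing over the $\bG$-orbits gives the bound.
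\end{proof}

\begin{lemma}\label{LemRee}
For $k=3$, the groups $G={}^2\G_2(q)$ admit $(7;(2,2,2))$.
\end{lemma}

\begin{proof}
We have $G<\G_2(q)<\GL_7(q)$, and we use the subspaces of codimensions $(2,2,2)$ in the $6$-dimensional projective space over $\bbF_q$. By Lemma~\ref{LemTransfer}(b), we must show that $G$ has boundedly many orbits on points and that the stabilizers form a flexible class.

Over the algebraic closure, $\bG$ has two orbits on points, namely the singular and the nonsingular points. Each contains a point defined over $\bbF_3$. Let $\bH$ be the stabilizer of such a point, so that the $\bbF_q$-points of its orbit correspond to the $\sigma^2$-stable cosets of $\bH$.

For singular points, $\bH$ and $\sigma_0(\bH)$ are parabolic, and Lemma~\ref{LemLang} applies by the Bruhat decomposition. A stabilizer in $G$ lies in a parabolic subgroup of $\G_2(q)$. By Dickson's list of subgroups of $\PSL_2(q)$, it belongs to $\calF$.

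For nonsingular points, $\bH^\circ$ is the subgroup of type $A_2$ generated by long root subgroups, and $\sigma_0(\bH^\circ)$ is of type $\tilde{A}_2$, generated by short root subgroups. In characteristic $3$ there is a factorization $G_2=A_2\tilde{A}_2$ by~\cite[Theorem~A]{LSS}. So there is just one double coset, and Lemma~\ref{LemLang} applies. Moreover, $\bG$ is transitive on the set $Y$ in the proof of that lemma. Hence each stabilizer in $G$ lies in a conjugate of $\bK=\bH\cap\sigma_0(\bH)$. As $\dim\bK=8+8-14=2$, the group $\bK^\circ$ is solvable. Thus the stabilizers have solvable subgroups of bounded index, and they form a flexible class by Lemma~\ref{LemBasic}(b).
\end{proof}

For the last row we use the point-line geometry of type $E_{6,1}$ over $\bbF_q$. Its point set $\Omega$ lies in the projective space of the $27$-dimensional module for the simply connected group $\Gamma$ of type $\E_6(q)$, and $\Gamma$ is transitive on $\Omega$. Write $x^\perp$ for the set of points equal or collinear to $x$. We need the following standard facts; see~\cite[\S4.9]{BVM} and~\cite{CC}.
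\begin{enumerate}[{\rm(E1)}]
\item $|\Omega|\asymp q^{16}$ and $|x^\perp|\asymp q^{11}$.
\item Any two points lie in a \emph{symp}. This is a hyperbolic quadric in a $9$-dimensional projective subspace, and collinearity in it is that of the quadric.
\item If $z$ is a point outside a symp $\Sigma$, then $z^\perp\cap\Sigma$ is either empty or a $4$-dimensional projective subspace. Every line has a point $z$ with $z^\perp\cap\Sigma\neq\emptyset$.
\item The subgroup $\F_4(q)$ of $\Gamma$ stabilizes a hyperplane section $\Delta$ of $\Omega$. It acts on $\Delta$ as on the cosets of a parabolic subgroup of Levi type $B_3$, and $|\Delta|\asymp q^{15}$.
\end{enumerate}

\begin{lemma}\label{Lem2F4}
For $k=5$, the groups $G={}^2\F_4(q)$ admit $(26;(5,5,4,1))$.
\end{lemma}

\begin{proof}
We have $G<\F_4(q)<\Gamma$. Fix a point $x$ and a line $L$, and put
\[
X_1=X_2=x^\perp,\quad X_3=\bigcup_{z\in L}z^\perp,\quad X_4=\Delta,\quad X_5=\Omega.
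\]
By (E1) and (E4), $|X_i|\ll q^{-a_i}|\Omega|$ with $a=(5,5,4,1,0)$, and $|\Delta|\ll q^{|a|}$.

Let $\gamma_1,\dots,\gamma_5\in\Gamma$. By (E2) there is a symp $\Sigma$ containing $x\gamma_1$ and $x\gamma_2$. By (E3) there is $z\in L\gamma_3$ such that $z^\perp\cap\Sigma$ contains a $4$-dimensional projective subspace $\Pi$; if $z\in\Sigma$, take any maximal subspace of $\Sigma$ through $z$. Then $\Pi\subseteq X_3\gamma_3$. Each of the four sets $X_1\gamma_1$, $X_2\gamma_2$, $X_4\gamma_4$ and $\Delta$ contains a hyperplane of $\Pi$. Four hyperplanes of $\Pi$ have a common point, so~\eqref{EqnMeet} holds.

By (E4), Lemma~\ref{LemLang} and the Bruhat decomposition, $G$ has boundedly many orbits on $\Delta$. Let $\omega\in\Delta$, and let $\bP$ be the corresponding $\sigma^2$-stable parabolic subgroup of $\bG$. Then $G_\omega=\bK^\sigma$, where $\bK=\bP\cap\sigma(\bP)$ is $\sigma$-stable. Being an intersection of two parabolic subgroups, $\bK$ is connected and contains a maximal torus. The root system of its reductive quotient is the intersection of the Levi root systems of $\bP$ and $\sigma(\bP)$; see~\cite[\S2.8]{Carter}.

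These two systems have types $B_3$ and $C_3$ and span different subspaces, so their intersection has rank at most $2$. It is not of type $A_2$, since an $A_2$ in $B_3$ consists of long roots while an $A_2$ in $C_3$ consists of short roots. Hence its components have type $A_1$ or $B_2$, and so $G_\omega\in\calF$. Now Lemma~\ref{LemTransfer}(b) applies.
\end{proof}

\section{Proof of Theorem~\ref{ThmMain}}

Let $\calS$ be the class of all finite simple groups if $k=3$, and the class of finite simple groups other than ${}^2\G_2(q)$ if $k\in\{4,5\}$. By the classification of finite simple groups, each member of $\calS$ lies in $\calF$ or occurs in a row of Table~\ref{Tab} that applies to $k$. Since $n\leqslant41$ in Rows~1--3, the table consists of finitely many families indexed by $q$. Each of them admits $(D;a)$ by the lemma cited in its row.

We check that $a_1\leqslant D/k$ and $a_2<D/k$ in every row. In Row~1 we have $n-2<n-1\leqslant(n^2-1)/5$, as $n\geqslant4$. In Row~2 we have $n<(n^2-1)/5$ for $n\geqslant7$, and $5<24/4$ for $n=5$. In Row~3,
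\[
w-1\leqslant n-1-w\leqslant\frac n2<\frac{n(n-1)}{10}.
\]
In Rows~4--16 the inequalities can be read off from the table. Thus each family is balanced by Lemma~\ref{LemBalanced}, and together with Lemma~\ref{LemF} this shows that $\calS$ is balanced.

Now let $G$ be a group whose composition factors lie in $\calS$. By Lemma~\ref{LemSeries}(b), $G$ has a universal tuple $(U_1,\dots,U_k)$ with $|U_i|\leqslant C'|G|^{1-1/k}$ for all $i$, where $C'$ depends only on $k$. Then $U_1\cup\dots\cup U_k$ is a $k$-universal set of size at most $kC'|G|^{1-1/k}$. Taking for $c$ the largest of the three values of $kC'$ proves Theorem~\ref{ThmMain}.

\end{document}
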